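\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\J}{\mathbb{I}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Large deviations for a Kac-type equation]{A short proof of the large deviation theorem for a Kac-type kinetic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bassetti and Ladelli on large
deviations for a Kac-type kinetic equation with initial datum in the domain of
normal attraction of an $\alpha$-stable law, $\alpha<2$. One Gronwall-type
estimate treats both the solution and the associated max-process. The tail
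asymptotics obtained is uniform in time, so that the moment assumption of order
$2\alpha$ and the growth conditions on the threshold in the original statement
can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the tails of the probability measures $\rho_t$ on $\RE$ that
solve the kinetic equation
\begin{equation}\label{kinetic}
\partial_t\rho_t+\rho_t=Q^+(\rho_t,\rho_t),\qquad \rho_0=\bar\rho_0 .
\end{equation}
Here $Q^+(\rho,\rho)$ is the law of $LX_1+RX_2$, for a fixed random vector
$(L,R)$ and two variables $X_1,X_2$ of law $\rho$, the three being independent.

The prototype of \eqref{kinetic} is Kac's model of a Maxwellian gas \cite{Kac}.
For general $(L,R)$, the long time behavior has been studied by Fourier methods
in \cite{BCG} and by probabilistic methods in \cite{BL12,BLM}; more recent work
based on branching random walks can be found in \cite{BBM,BDM,BKM}. In the
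probabilistic approach, $\rho_t$ is the law of a randomly weighted sum $V_t$ of
i.i.d.\ variables with law $\bar\rho_0$. When $\bar\rho_0$ is attracted to an
$\alpha$-stable law and $(L,R)$ satisfies a spectral condition, a rescaling
$e^{-\mu(\alpha)t}V_t$ converges in law to a mixture of stable distributions.

For ordinary sums of such variables, Heyde \cite{Heyde67,Heyde68} showed that
the sum and its largest term have asymptotically the same large deviation
probabilities. Bassetti and Ladelli \cite[Theorem 3.1]{BL13} proved the kinetic
counterpart. Denoting by $H_t$ the largest modulus of a summand of $V_t$, their
theorem says that {\it if $P\{|X_1|>x\}\sim c_0x^{-\alpha}$ with $\alpha<2$,
then, under suitable assumptions,
\[
P\{|e^{-\mu(\alpha)t}V_t|>x_t\}\sim P\{e^{-\mu(\alpha)t}H_t>x_t\}\sim c_0x_t^{-\alpha}
\]
as $t$ and $x_t$ tend to $+\infty$.} Their proof, the only one we know of,
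extends Heyde's inequalities to weighted sums and averages them over the weights.
This step uses the limit theorem for $V_t$, the $L^1$ convergence of a martingale,
the negligibility of the largest weight, and a second moment estimate with eight
cases. The last of these forces $\E[L^{2\alpha}+R^{2\alpha}]$ to be finite and,
in all cases but one, $x_t$ to grow at a prescribed speed.

Our proof needs none of these ingredients. The two functions
$\E[e^{i\xi V_t}]$ and $P\{\xi H_t\le1\}$ solve the same equation, and at $t=0$
each has the form $1-a\xi^\alpha+o(\xi^\alpha)$. A comparison with the explicit
function $\exp\{-a(e^{\mu(\alpha)t}\xi)^\alpha\}$ shows that, after rescaling,
this expansion holds uniformly in $t$. For $H_t$ this is already the assertion.
For $V_t$ it remains to integrate against the Fourier transform of a test function.

The tools have well-known sources. Comparison through the linearized collision
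operator is the ``$L$-Lipschitz'' method of Bobylev, Cercignani and Gamba
\cite{BCG}, who used it, with the exponential as a first approximation, to
construct self-similar profiles and prove convergence to them. That the law of
$H_t$ solves a kinetic equation was noticed in \cite[Theorem 2.3]{BL13}. The link
between tails and the behavior of a characteristic function at the origin is
classical \cite{IL,Pitman}. The idea of deriving precise large deviations from a
uniform expansion of a transform is developed by Cristadoro and Pozzoli \cite{CP},
for Laplace transforms and spectrally positive limits. Our contribution is to
combine these ideas through the uniform expansion of
Proposition~\ref{prop:uniform}. All the estimates that we use are proved below.

Section~\ref{S:setting} fixes the assumptions and derives the equation shared by
the sum and the maximum. The theorem is stated in Section~\ref{S:main}.
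Section~\ref{S:fourier} contains two elementary lemmas on characteristic
functions, and Section~\ref{S:proofs} the comparison argument and the proof of
the theorem.

\section{Self-similar scaling and representation of the solutions}\label{S:setting}

Let $L$ and $R$ be non-negative, and for $s>0$ put
\[
\CS(s):=\E[L^s+R^s]-1,\qquad \mu(s):=\CS(s)/s .
\]
Let $(X_j)_{j\ge1}$ be i.i.d.\ with law $\bar\rho_0$, and let $\D$ be the closed
unit disc of $\mathbb{C}$.

\subsection{Assumptions and the self-similar limit}
Fix $\alpha\in(0,2)$. We work under two hypotheses.
\begin{itemize}
\item[(H1)] As $x\to+\infty$, $x^\alpha P\{\pm X_1>x\}\to c_0^\pm<+\infty$, and
$c_0:=c_0^++c_0^->0$. If $\alpha>1$, then $\E[X_1]=0$. If $\alpha=1$, then
$c_0^+=c_0^-$ and $\E[X_1\J\{|X_1|<x\}]$ has a finite limit $\gamma_0$.
\item[(H2)] There is $\delta>\alpha$ such that $\mu(\delta)<\mu(\alpha)<+\infty$.
\end{itemize}
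The convex function $s\mapsto\CS(s)-s\mu(\alpha)$ vanishes at $\alpha$ and is
negative at $\delta$, hence on all of $(\alpha,\delta]$. After decreasing
$\delta$ we may therefore assume that
\begin{equation}\label{kappa}
p:=\delta/\alpha\in(1,2],\qquad \kappa:=\delta\mu(\alpha)-\CS(\delta)>0 .
\end{equation}

Under these hypotheses $e^{-\mu(\alpha)t}V_t$, where $V_t$ has law $\rho_t$,
converges in distribution as $t\to+\infty$; see \cite{BL12} and
\cite[Theorems 2.1 and 2.2]{BL13}. The limit is denoted by $V_\infty$. We need
this fact only to define $V_\infty$, and we recover it in Remark~\ref{rem:limit}.

\subsection{The sum and the max-process}
We recall the representation of \cite{BLM}. Let $(\nu_t)_{t\ge0}$ be a Yule
process: $\nu_0=1$, and $n$ jumps to $n+1$ at rate $n$. Independently, set
$\beta_{1,1}=1$ and obtain the list $(\beta_{j,n+1})_{j\le n+1}$ from
$(\beta_{j,n})_{j\le n}$ by replacing a uniformly chosen entry $\beta$ with the
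two entries $L_n\beta$ and $R_n\beta$, where $(L_n,R_n)$ is a new independent
copy of $(L,R)$. Taking $(X_j)_{j\ge1}$ independent of all this, define
\[
V_t:=\sum_{j=1}^{\nu_t}\beta_{j,\nu_t}X_j,\qquad
H_t:=\max_{1\le j\le\nu_t}|\beta_{j,\nu_t}X_j| .
\]
Then $V_t$ has law $\rho_t$. For a function $u$ on $[0,+\infty)$ write
\[
\Gamma u(\xi):=\E[u(L\xi)\,u(R\xi)],\qquad \Lambda u(\xi):=\E[u(L\xi)+u(R\xi)] .
\]
The next lemma is the usual decomposition at the first collision; compare
\cite{BBM,BKM}.

\begin{lemma}\label{lem:equation}
Both $\phi_t(\xi)=\E[e^{i\xi V_t}]$ and $\phi_t(\xi)=P\{\xi H_t\le1\}$ are Borel
functions from $[0,+\infty)^2$ to $\D$ that satisfy
\begin{equation}\label{mild}
\phi_t=e^{-t}\phi_0+\int_0^te^{s-t}\,\Gamma\phi_s\,ds\qquad(t\ge0).
\end{equation}
\end{lemma}

\begin{proof}
In both cases, conditioning on $\nu_t$ and the weights gives
$\phi_t(\xi)=\E\big[\prod_{j\le\nu_t}\phi_0(\beta_{j,\nu_t}\xi)\big]$, which is
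Borel in $(t,\xi)$. Splitting a uniformly chosen entry out of $n$ at rate $n$ is
the same as letting each entry split independently at rate $1$. With probability
$e^{-t}$ there is no split up to time $t$, and the product is $\phi_0(\xi)$.
Otherwise the first split occurs at time $t-s$, where $s$ has density $e^{s-t}$
on $(0,t)$. Given $s$ and $(L_1,R_1)$, the list at time $t$ then consists of two
independent copies of the list at time $s$, multiplied by $L_1$ and $R_1$
respectively. So the product has conditional mean $\phi_s(L_1\xi)\phi_s(R_1\xi)$.
\end{proof}

\section{Main result: uniform large deviations for $\rho_t$}\label{S:main}

\begin{theorem}[Large deviations]\label{thm:main}
Let $\alpha\in(0,2)$ and assume {\rm(H1)} and {\rm(H2)}. Then
\begin{align}
&\lim_{x\to+\infty}\ \sup_{t\ge0}\big|x^\alpha P\{e^{-\mu(\alpha)t}H_t>x\}-c_0\big|=0,\label{unifH}\\
&\lim_{x\to+\infty}\ \sup_{t\ge0}\big|x^\alpha P\{|e^{-\mu(\alpha)t}V_t|>x\}-c_0\big|=0,
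\qquad \lim_{x\to+\infty}x^\alpha P\{|V_\infty|>x\}=c_0.\label{unifV}
\end{align}
In particular, whenever $x_t\to+\infty$ as $t\to+\infty$,
\begin{equation}\label{LD1}
\lim_{t\to+\infty}\frac{x_t^\alpha}{c_0}P\{|e^{-\mu(\alpha)t}V_t|>x_t\}
=\lim_{t\to+\infty}\frac{P\{|e^{-\mu(\alpha)t}V_t|>x_t\}}{P\{|V_\infty|>x_t\}}=1
\end{equation}
and
\begin{equation}\label{LD2}
\lim_{t\to+\infty}\frac{P\{|e^{-\mu(\alpha)t}V_t|>x_t\}}{P\{e^{-\mu(\alpha)t}H_t>x_t\}}=1 .
\end{equation}
\end{theorem}

\begin{remark}
{\rm Theorem 3.1} of {\rm\cite{BL13}} asserts \eqref{LD1}--\eqref{LD2} under
{\rm(H1)}, {\rm(H2)} and the further conditions $P\{L>0\}+P\{R>0\}>1$ and
$\CS(2\alpha)<+\infty$. If $\mu(2\alpha)\ge\mu(\alpha)$ or $2\CS(\alpha)\le-1$,
it also requires $x_t^{\alpha-\eps}/h(t)\to+\infty$ for some $\eps>0$, where $h$
is an explicit function tending to infinity. All its cases are thus contained in
{\rm Theorem \ref{thm:main}}. For example, if $L=R=4^{-1/\alpha}$, then
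{\rm(H2)} holds with $\delta=5\alpha/4$ and $h(t)=e^{t/8}$, whereas here $x_t$
may diverge arbitrarily slowly.
\end{remark}

\section{Tails and characteristic functions}\label{S:fourier}

The two lemmas of this section do not involve the kinetic equation. The first is
classical, see \cite[Chapter 2]{IL}. Its proof is short because we do not need
the value of the constant.

\begin{lemma}\label{lem:abel}
Under {\rm(H1)} there is $a\in\mathbb{C}$ such that
$\E[e^{i\xi X_1}]=1-a\xi^\alpha+o(\xi^\alpha)$ as $\xi\downarrow0$.
\end{lemma}

\begin{proof}
Let $K:=\sup_{x>0}x^\alpha P\{|X_1|>x\}$ and
$T^\pm_\xi(y):=\xi^{-\alpha}P\{\pm\xi X_1>y\}$. Then
$T^\pm_\xi(y)\le Ky^{-\alpha}$, and $T_\xi^\pm(y)\to c_0^\pm y^{-\alpha}$ as
$\xi\downarrow0$. Fix $N>0$ and put $Y:=\max\{-N,\min\{\xi X_1,N\}\}$. If $u$ is
of class $C^1$ and $u(0)=0$, Fubini's theorem gives
\[
\xi^{-\alpha}\E[u(Y)]=\int_0^N\big(u'(y)T^+_\xi(y)-u'(-y)T^-_\xi(y)\big)\,dy .
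\]
For $u(y)=e^{iy}-1-iy$ this has a finite limit as $\xi\downarrow0$, by dominated
convergence, because $|u'(y)|\le|y|$ and $\alpha<2$. It has a finite limit for
$u(y)=y$ as well. If $\alpha<1$, dominated convergence applies directly. If
$\alpha>1$, it applies once $\E[X_1]=0$ is used to rewrite the integral as
$-\int_N^{+\infty}(T^+_\xi-T^-_\xi)\,dy$. If $\alpha=1$, then with $x=N/\xi$,
\[
\xi^{-1}\E[Y]=\E[X_1\J\{|X_1|<x\}]+x\big(P\{X_1\ge x\}-P\{X_1\le-x\}\big)\to\gamma_0 .
\]
Hence $\xi^{-\alpha}(1-\E[e^{iY}])$ converges. It differs from
$\xi^{-\alpha}(1-\E[e^{i\xi X_1}])$ by at most $2KN^{-\alpha}$. Since $N$ is
arbitrary, the latter satisfies Cauchy's criterion as $\xi\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:tauber}
Suppose that $x^\alpha P\{|X_1|>x\}\to c_0$, and let $(Y_t)$ be any family of
real random variables with
\[
\omega(\xi):=\sup_t\big|\E[e^{i\xi Y_t}]-\E[e^{i\xi X_1}]\big|=o(\xi^\alpha)
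\qquad(\xi\downarrow0).
\]
Then $x^\alpha P\{|Y_t|>x\}\to c_0$ as $x\to+\infty$, uniformly in $t$.
\end{lemma}

\begin{proof}
The function $\omega$ is even, lower semicontinuous and at most $2$; in
particular $\omega(\xi)/|\xi|^\alpha$ is bounded. Fix $\theta>1$ and a smooth $f$
with $\J_{[-1,1]}\le f\le\J_{[-\theta,\theta]}$. By Fourier inversion
$f(y)=\int_\RE e^{i\xi y}k(\xi)\,d\xi$ with $k$ rapidly decreasing, so that
\[
\big|\E[f(Y_t/x)]-\E[f(X_1/x)]\big|\le\eta(x):=\int_\RE\omega(\xi/x)\,|k(\xi)|\,d\xi ,
\]
and $x^\alpha\eta(x)\to0$ by dominated convergence. Every random variable $Y$
satisfies $P\{|Y|>\theta x\}\le1-\E[f(Y/x)]\le P\{|Y|>x\}$. Therefore
\[
P\{|X_1|>\theta x\}-\eta(x)\le P\{|Y_t|>x\}\le P\{|X_1|>x/\theta\}+\eta(x/\theta).
\]
The outer terms do not depend on $t$. Multiplied by $x^\alpha$, they tend to
$c_0\theta^{-\alpha}$ and $c_0\theta^\alpha$. Now let $\theta\downarrow1$.
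\end{proof}

\section{Proofs}\label{S:proofs}

From now on (H2) is assumed, $p$ and $\kappa$ are as in \eqref{kappa}, and $\mu$
stands for $\mu(\alpha)$.

\subsection{Preliminary results}
We begin with a version of the comparison theorem of \cite[Section 5]{BCG} that
allows an error term.

\begin{lemma}\label{lem:comparison}
Let $\phi,\psi:[0,+\infty)^2\to\D$ be Borel functions such that $\phi$ solves
\eqref{mild} and
\[
\psi_t=e^{-t}\psi_0+\int_0^te^{s-t}(\Gamma\psi_s+r_s)\,ds .
\]
Suppose that, for some $\eps,B,C\ge0$ and all $s,\xi\ge0$,
\[
|\phi_0(\xi)-\psi_0(\xi)|\le\eps\xi^\alpha+C\xi^\delta,\qquad
|r_s(\xi)|\le Be^{\delta\mu s}\xi^\delta .
\]
Then, for all $t,\xi\ge0$,
\[
|\phi_t(e^{-\mu t}\xi)-\psi_t(e^{-\mu t}\xi)|
\le\eps\xi^\alpha+\big(Ce^{-\kappa t}+B/\kappa\big)\xi^\delta .
\]
\end{lemma}

\begin{proof}
Put $d_t:=|\phi_t-\psi_t|$. The claim is that $d_t\le b_t$, where
\[
b_t(\xi):=\eps e^{\CS(\alpha)t}\xi^\alpha+Ce^{\CS(\delta)t}\xi^\delta
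+\frac B\kappa\,e^{\delta\mu t}\xi^\delta .
\]
Since $|zw-z'w'|\le|z-z'|+|w-w'|$ on $\D$, we have
$|\Gamma\phi_s-\Gamma\psi_s|\le\Lambda d_s$, and so
\begin{equation}\label{sub}
d_t(\xi)\le e^{-t}d_0(\xi)+\int_0^te^{s-t}\big(\Lambda d_s(\xi)+Be^{\delta\mu s}\xi^\delta\big)\,ds .
\end{equation}
For $q\in\{\alpha,\delta\}$, the operator $\Lambda$ multiplies the function
$\xi^q$ by $1+\CS(q)$. By the definition of $\kappa$, it follows that
$\partial_tb_t+b_t=\Lambda b_t+Be^{\delta\mu t}\xi^\delta$. Thus $b$ satisfies
\eqref{sub} with equality. Subtracting, and using $d_0\le b_0$, we get
\[
d_t-b_t\le\int_0^te^{s-t}\Lambda(d_s-b_s)\,ds .
\]
Now $d_t-b_t\le2$, and $\Lambda$ preserves order and doubles constants. By
induction $d_t-b_t\le2(2t)^n/n!$ for every $n$, whence $d_t\le b_t$.
\end{proof}

\begin{proposition}\label{prop:uniform}
Let $\phi:[0,+\infty)^2\to\D$ be a Borel solution of \eqref{mild} such that
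$\phi_0(0)=1$ and $\phi_0(\xi)=1-a\xi^\alpha+o(\xi^\alpha)$ as $\xi\downarrow0$,
for some $a\in\mathbb{C}$. Then
\begin{equation}\label{key}
\sup_{t\ge0}|\phi_t(e^{-\mu t}\xi)-\phi_0(\xi)|=o(\xi^\alpha)\qquad(\xi\downarrow0).
\end{equation}
\end{proposition}

\begin{proof}
From $|\phi_0|\le1$ we get $\operatorname{Re}a\ge0$. Hence
\[
\psi_t(\xi):=e^{-z},\qquad z:=ae^{\CS(\alpha)t}\xi^\alpha=a(e^{\mu t}\xi)^\alpha ,
\]
takes values in $\D$. Let $A:=L^\alpha+R^\alpha$, so that $\E[A]=1+\CS(\alpha)$
and $\E[A^p]\le2\E[L^\delta+R^\delta]<+\infty$. The function $\psi$ satisfies the
equation of Lemma~\ref{lem:comparison} with
$r_t:=\partial_t\psi_t+\psi_t-\Gamma\psi_t$, and in this error the terms of first
order in $z$ cancel:
\begin{align*}
r_t(\xi)&=-\CS(\alpha)ze^{-z}+e^{-z}-\E[e^{-Az}]\\
&=\CS(\alpha)z(1-e^{-z})+(e^{-z}-1+z)-\E[e^{-Az}-1+Az].
\end{align*}
If $\operatorname{Re}w\ge0$, then $|1-e^{-w}|\le\min\{2,|w|\}\le2|w|^{p-1}$, and
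consequently $|e^{-w}-1+w|=|w\int_0^1(1-e^{-vw})\,dv|\le2|w|^p$. Therefore
\[
|r_t(\xi)|\le2\big(|\CS(\alpha)|+1+\E[A^p]\big)|z|^p=Be^{\delta\mu t}\xi^\delta
\]
for a finite constant $B$.

Fix $\eps>0$. The difference $|\phi_0(\xi)-e^{-a\xi^\alpha}|$ is at most
$\eps\xi^\alpha$ near $0$ and at most $2$ everywhere. So it is at most
$\eps\xi^\alpha+C\xi^\delta$ for all $\xi\ge0$, with $C$ depending on $\eps$.
Since $\psi_t(e^{-\mu t}\xi)=e^{-a\xi^\alpha}$, Lemma~\ref{lem:comparison} and
the triangle inequality give
\[
\sup_{t\ge0}|\phi_t(e^{-\mu t}\xi)-\phi_0(\xi)|\le2\eps\xi^\alpha+(2C+B/\kappa)\xi^\delta .
\]
As $\delta>\alpha$ and $\eps$ is arbitrary, \eqref{key} follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Proposition~\ref{prop:uniform} to the two solutions given by
Lemma~\ref{lem:equation}.

First let $\phi_t(\xi)=P\{\xi H_t\le1\}$. By (H1),
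$\phi_0(\xi)=1-c_0\xi^\alpha+o(\xi^\alpha)$. Since
$1-\phi_t(e^{-\mu t}/x)=P\{e^{-\mu t}H_t>x\}$, relation \eqref{key} with
$\xi=1/x$ gives \eqref{unifH}.

Next let $\phi_t(\xi)=\E[e^{i\xi V_t}]$, which has the required expansion at
$t=0$ by Lemma~\ref{lem:abel}. Then \eqref{key} is the hypothesis of
Lemma~\ref{lem:tauber} for the family $Y_t=e^{-\mu t}V_t$, $t\ge0$. Adding
$Y_\infty=V_\infty$ to the family does not change $\omega$, because its
characteristic function is the pointwise limit of those of the $Y_t$. This
proves \eqref{unifV}.

Finally, \eqref{LD1} and \eqref{LD2} follow on taking $x=x_t$, since $c_0>0$.
\end{proof}

\begin{remark}\label{rem:limit}
The existence of $V_\infty$ follows from the same estimates. Let
$\phi_t(\xi)=\E[e^{i\xi V_t}]$ and $w_t(\xi):=\phi_t(e^{-\mu t}\xi)$. For
$\tau\ge0$, the function $\psi_t(\xi):=\phi_{t+\tau}(e^{-\mu\tau}\xi)$ solves
\eqref{mild} with $\psi_0=w_\tau$. By \eqref{key}, for every $\eps>0$ there is
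$C$, independent of $\tau$, such that
$|\phi_0(\xi)-w_\tau(\xi)|\le\eps\xi^\alpha+C\xi^\delta$. Then
{\rm Lemma \ref{lem:comparison}} with $B=0$ gives
\[
|w_t(\xi)-w_{t+\tau}(\xi)|\le\eps\xi^\alpha+Ce^{-\kappa t}\xi^\delta
\qquad(t,\tau,\xi\ge0).
\]
So $w_t$ converges pointwise, also for $\xi<0$ by conjugation. The limit is
continuous at $0$ by \eqref{key}, and L\'evy's continuity theorem applies.
\end{remark}

\end{document}
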